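\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bX}{\partial_\infty X}
\newcommand{\ldim}{\underline{\dim}\,}

\begin{document}

\title[Cheeger constant of hyperbolic manifolds and graphs]{Cheeger constant of Gromov hyperbolic manifolds and graphs: collapse and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the Gromov hyperbolic manifolds with Ricci curvature bounded below whose Cheeger constant is positive, with no hypothesis on the injectivity radius, and we do the same for weighted graphs of bounded degree with comparable adjacent weights. The criterion is an inequality between the volumes of the sections of cones, and it computes the exact exponential rate at which neighborhoods of sets grow. For spaces with bounded local geometry and a pole, this rate is the lower Assouad dimension of the Gromov boundary. For these spaces we obtain optimal upper bounds for the Cheeger constant and the bottom of the spectrum, and we determine the Cheeger constant up to a multiplicative constant.
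\end{abstract}

\maketitle

\section{Introduction}

This paper deals with two questions about a Gromov hyperbolic manifold or graph: when its Cheeger constant is positive, and how large it is. Cao \cite{Cao} showed that the constant is positive if the space has bounded local geometry and a quasi-pole, and the components of its boundary have diameters bounded away from zero; see Koivisto \cite{Ko} for a coarse version. Mart\'inez-P\'erez and Rodr\'iguez \cite{MR1} proved that, with bounded local geometry and a pole, positivity is equivalent to the uniform perfectness of the boundary. In \cite{MR2} they showed that the pole is also necessary. These characterizations are qualitative, and they exclude manifolds with cusps or other collapsed parts. For Riemann surfaces with the Poincar\'e metric, collapse was handled in \cite{MR3} through an auxiliary graph built from the thick-thin decomposition. Here we allow collapse in every dimension, and we make the characterization quantitative.

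Throughout, $X$ is either a complete connected Riemannian $n$-manifold, with its volume $m$, or a connected locally finite graph with edges of length $1$. On a graph, $m$ is the counting measure on the vertices or, more generally, the measure given by positive weights on them. The \emph{Cheeger constant} is, respectively,
\[
h(X)=\inf_A\frac{\Vol_{n-1}(\partial A)}{m(A)},\qquad h(X)=\inf_A\frac{m(\partial A)}{m(A)}.
\]
In the first case $A$ is a non-empty bounded open set. In the second one it is a non-empty finite set of vertices, and $\partial A$ consists of the vertices at distance $1$ from $A$. If $m(X)<\infty$, then $h(X)=0$. On a manifold, the bottom of the spectrum $\lambda_1(X)$ satisfies Cheeger's inequality $\lambda_1(X)\ge h(X)^2/4$.

A graph is \emph{uniform} if its degrees are bounded. By a space with \emph{bounded local geometry} we mean a uniform graph with the counting measure, or a manifold whose balls of some fixed radius are uniformly bilipschitz diffeomorphic to open subsets of $\RR^n$.

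Let $(x|y)_z=\frac12\big(d(x,z)+d(y,z)-d(x,y)\big)$ be the Gromov product. The space $X$ is \emph{hyperbolic} if, for some $\delta\ge0$, the \emph{$\delta$-inequality}
\[
(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta
\]
holds for all $x,y,z,w\in X$. A point $o$ is a \emph{pole} if $X$ lies in a bounded neighborhood of the union of the geodesic rays from $o$. A metric on the Gromov boundary $\bX$ is \emph{visual}, with parameter $a>1$, if it is comparable to $a^{-(\xi|\eta)_o}$. A metric space is \emph{uniformly perfect} if there are $S>1$ and $\varepsilon_0>0$ such that none of the annuli $\{\eta:\varepsilon/S<d(\xi,\eta)\le\varepsilon\}$ with $0<\varepsilon\le\varepsilon_0$ is empty.

We work with \emph{locally regular} spaces (Definition \ref{d:reg}). They include the spaces with bounded local geometry and all complete manifolds with Ricci curvature bounded below. Besides $h(X)$, we study the \emph{expansion exponent}
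\[
\beta(X)=\lim_{R\to\infty}\frac1R\log\inf_A\frac{m(N_R(A))}{m(A)},
\]
where $N_R(A)$ is the closed $R$-neighborhood of $A$, and $A$ ranges over the compact sets of positive measure. On a locally regular space, $\beta(X)$ and $h(X)$ vanish together.

Our main result, Theorem \ref{t:cones}, characterizes the locally regular hyperbolic spaces with $h(X)>0$ and gives the exact value of $\beta(X)$, in terms of the volumes of the sections of cones. It needs neither a pole nor a lower bound on the volume of unit balls.

In Theorem \ref{t:dim} we compare $\beta(X)$ with the lower Assouad dimension $\ldim\bX$ of the boundary, normalized by the gauge $e^{-(\xi|\eta)_o}$. If $X$ has a pole, then
\[
\big|\beta(X)-\ldim\bX\big|\le\kappa(X),
\]
where $\kappa(X)$ is the exponential rate at which the volume of unit balls can vary. The characterization of \cite{MR1,MR2} turns out to hold whenever $\kappa(X)=0$, and each of its implications can fail for any given positive value of $\kappa(X)$. With bounded local geometry and a pole we get the identity $\beta(X)=\ldim\bX$, of which the theorem of \cite{MR1} is the statement that both sides vanish together. It follows that
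\[
h(X)\le2\sqrt{\lambda_1(X)}\le\ldim\bX
\qquad\text{and}\qquad
\log(1+h(X))\le\ldim\bX,
\]
for manifolds and for graphs respectively. Under the same hypotheses, Theorem \ref{t:two} shows that $h(X)$ is comparable to $1/(1+\log S)$, where $S$ is the best constant of uniform perfectness. This extends, and complements with an upper bound, the estimate for trees in \cite{MR1}. Finally, Theorem \ref{t:sharp} shows that the bounds by the dimension are optimal in the large-scale class of each uniform graph and of each such manifold with Ricci curvature bounded below.

Some local hypothesis has to remain. Example \ref{e:local} shows that, for arbitrary hyperbolic graphs, volumes and large-scale distances do not decide whether $h(X)>0$.

\section{Some preliminary results}

Hyperbolicity plays no role in this section, and the methods are classical. They are the discretization of Kanai \cite{K} and Coulhon and Saloff-Coste \cite{CS}, the duality between isoperimetric inequalities and flows (see \cite{BeS,BW}), and the exponential test functions of Brooks \cite{Br}.

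We write $B(x,r)$ for the closed ball, $S(x,r)$ for the sphere, and
\[
v(x)=m(B(x,1)).
\]
A graph is regarded as a geodesic space, so that $X$ is always proper and geodesic. For a function on the vertices of a graph, $|\nabla f|(x)$ is the maximum of $|f(y)-f(x)|$ over the neighbors $y$ of $x$. The mean of $f$ on a set $B$ is $f_B$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{definition}\label{d:reg}
A manifold $X$ is \emph{locally regular} if it has the following two properties.
\begin{itemize}
\item[(D)] There is $D\ge2$ such that $m(B(x,R))\le D^Rv(x)$ for all $x\in X$ and $R\ge1$.
\item[(P)] For each $R\ge1$ there is $P_R\ge R$ such that, for all $x\in X$ and all Lipschitz $f$,
\[
\int_{B(x,R)}|f-f_{B(x,R)}|\,dm\le P_R\int_{B(x,P_R)}|\nabla f|\,dm.
\]
\end{itemize}
A graph is \emph{locally regular} if it is uniform and the ratios of the weights of adjacent vertices are bounded.
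\end{definition}

A locally regular graph satisfies (D) and (P), as one sees by counting vertices and adding along paths. A manifold with Ricci curvature bounded below satisfies them by the Bishop--Gromov inequality and Buser's inequality \cite{Bu}, and hence so does any manifold bilipschitz diffeomorphic to it. With bounded local geometry, the Euclidean volume bounds and Poincar\'e inequality hold on small balls up to constants. The usual covering and chaining argument then gives (D) and (P), and shows that $v$ lies between two positive constants; see \cite{CS,K}.

From now on, except in Example \ref{e:local}, $X$ is locally regular. We call a set \emph{separated} if its points are at mutual distance at least $3$.

\begin{lemma}\label{l:D}
Let $R\ge0$.
\begin{enumerate}
\item $v(y)\le D^{d(x,y)+1}v(x)$ for all $x,y\in X$.
\item A separated set has at most $D^{2R+2}$ points in any ball of radius $R$.
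\item If $Z$ is a maximal separated subset of a bounded set $E$, then
\[
m(N_R(E))\le D^{R+3}\sum_{z\in Z}v(z)\le D^{R+3}m(N_1(E)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $B(y,1)\subseteq B(x,d(x,y)+1)$. The unit balls centered at the points of a separated subset of $B(x,R)$ are disjoint, lie in $B(x,R+1)$, and have measure at least $D^{-R-1}v(x)$. This gives (2). For (3), note that the balls $B(z,R+3)$ cover $N_R(E)$.
\end{proof}

Fix a maximal separated subset $Y$ of $X$. Assigning each point to a nearest point of $Y$, we obtain a Borel partition of $X$ into \emph{cells} $Q_y$ with $B(y,1)\subseteq Q_y\subseteq B(y,3)$. We abbreviate $f_{Q_y}$ to $f_y$. If $y,y'\in Y\cap B(x,R)$, then both cells lie in $B(x,R+3)$ and have measure at least $D^{-R-1}v(x)$. So (P) gives a constant $C_R$ with
\begin{equation}\label{eq:local}
v(x)\,|f_y-f_{y'}|\le C_R\int_{B(x,C_R)}|\nabla f|\,dm.
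\end{equation}

By a \emph{test function} we mean a non-negative Lipschitz function with compact support. On a manifold, $h(X)$ is the infimum of $\int|\nabla f|\,dm\big/\int f\,dm$ over the non-zero test functions, or over the smooth ones (see \cite{Ch}). On a graph, $\int|\nabla\mathbf 1_A|\,dm\le Cm(\partial A)$. Thus, in both cases,
\begin{equation}\label{eq:test}
\int f\,dm\le C_0\int|\nabla f|\,dm\ \text{ for all test functions}\quad\Longrightarrow\quad h(X)\ge c/C_0.
\end{equation}

Let $\Lambda(R)=\inf_A m(N_R(A))/m(A)$, with $A$ as in the definition of $\beta(X)$. Taking closures, we see that $m(N_R(A))\ge\Lambda(R)m(A)$ for every bounded Borel set $A$. The function $\Lambda$ is non-decreasing, $1\le\Lambda(R)\le D^{R+1}$, and $\Lambda(R+R')\ge\Lambda(R)\Lambda(R')$. Hence the limit defining $\beta(X)$ exists, and
\[
\beta(X)=\sup_{R>0}\frac{\log\Lambda(R)}R\in[0,\log D].
\]

\begin{lemma}\label{l:hall}
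Let $W$ be a metric space whose balls are finite, with positive weights $w$. If $w(N_R(F))\ge\lambda\,w(F)$ for some $\lambda>0$ and every finite $F\subseteq W$, then there is $\pi:W\times W\to[0,\infty)$, vanishing when $d(y,y')>R$, such that
\[
\sum_{y'}\pi(y,y')=w(y),\qquad\sum_y\pi(y,y')\le\lambda^{-1}w(y').
\]
\end{lemma}

\begin{proof}
If $y$ is restricted to a finite set, this is the weighted form of Hall's theorem, a case of the max-flow min-cut theorem. Exhaust $W$ by finite sets and take a pointwise convergent subsequence of solutions. Each of the sums involves a fixed finite set of indices, so it passes to the limit.
\end{proof}

If $F\subseteq Y$ is finite, the $R$-neighborhood of $\bigcup_{y\in F}Q_y$ is covered by the cells $Q_{y'}$ with $d(y',F)\le R+6$. Therefore Lemma \ref{l:hall} applies to $W=Y$ with $w(y)=m(Q_y)$, radius $R+6$ and $\lambda=\Lambda(R)$. We denote the resulting function by $\pi_R$.

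\begin{proposition}\label{p:hb}
We have $h(X)>0$ if and only if $\beta(X)>0$. Moreover, $\log(1+h(X))\le\beta(X)$ if $X$ is a graph, and $h(X)\le2\sqrt{\lambda_1(X)}\le\beta(X)$ if $X$ is a manifold.
\end{proposition}

\begin{proof}
On a graph, $\Lambda(1)=1+h(X)$. On a manifold, let $0<\alpha<\sqrt{\lambda_1(X)}$, let $A$ be compact, and put $f=(e^{-\alpha d(\cdot,A)}-e^{-\alpha R})_+$. Then
\[
\sqrt{\lambda_1(X)}\,\|f\|_2\le\|\nabla f\|_2\le\alpha\|f\|_2+\alpha e^{-\alpha R}m(N_R(A))^{1/2}.
\]
Since $\|f\|_2\ge(1-e^{-\alpha R})m(A)^{1/2}$, we get $\Lambda(R)\ge c\,(e^{\alpha R}-1)^2$, and so $\beta(X)\ge2\alpha$. With Cheeger's inequality, this proves the stated bounds.

Suppose now that $\beta(X)>0$, and fix $R$ with $\Lambda(R)\ge2$. For a test function $f$,
\[
\int f\,dm=\sum_{y,y'}\pi_R(y,y')f_y\le\frac12\int f\,dm+\sum_{y,y'}\pi_R(y,y')|f_y-f_{y'}|.
\]
By \eqref{eq:local} and Lemma \ref{l:D}(2), the last sum is at most $C\sum_y\int_{B(y,C)}|\nabla f|\,dm\le C\int|\nabla f|\,dm$. Now \eqref{eq:test} gives $h(X)>0$.
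\end{proof}

\section{Cones}

In this section and the next two, $X$ satisfies the $\delta$-inequality, $o\in X$ is a base point, and $|x|=d(o,x)$. An \emph{ancestor} of $x$ is a point on some geodesic from $o$ to $x$.

\begin{definition}
For $z\in X$ and $b,t\ge0$, the \emph{section} at depth $t$ of the cone with vertex $z$ and aperture $b$, and its \emph{volume}, are
\[
\Sigma_b(z,t)=S(o,|z|+t)\cap B(z,t+b),\qquad V_b(z,t)=m\big(N_1(\Sigma_b(z,t))\big).
\]
\end{definition}

A point $x\in S(o,|z|+t)$ belongs to $\Sigma_b(z,t)$ if and only if $(o|x)_z\le b/2$. It belongs to $\Sigma_3(z,t)$ whenever one of its ancestors on $S(o,|z|)$ is within distance $3$ of $z$. If $o$ is a pole, one can think of $V_b(z,t)$ as the covering number, at scale $e^{-|z|-t}$, of a ball of radius about $e^{-|z|}$ in $\bX$, where each member of the cover is weighted by the volume of the corresponding unit ball of $X$.

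\begin{lemma}\label{l:overlap}
Given $b,r\ge0$, there is $C=C(b,r,\delta,D)$ such that, for any separated set $Z$ and any $t\ge0$, each point of $X$ lies in at most $C$ of the sets $N_r(\Sigma_b(z,t))$, $z\in Z$.
\end{lemma}

\begin{proof}
If $x\in N_r(\Sigma_b(z,t))$, then $\big||z|+t-|x|\big|\le r$ and $d(x,z)\le t+b+r$. Hence $(z|x)_o\ge|x|-t-r-b/2$. If the same holds for $z'$, the $\delta$-inequality gives
\[
d(z,z')=|z|+|z'|-2(z|z')_o\le4r+b+2\delta.
\]
Now apply Lemma \ref{l:D}(2).
\end{proof}

We shall consider the following condition, for $s>0$:
\begin{equation}\label{eq:cone}
V_3(z,t)\le C_0\big(e^{-st}v(z)+e^{-s(L-t)}V_b(z,L)\big)\qquad(z\in X,\ 0\le t\le L).
\end{equation}
The first term accounts for cones which shrink, as in a cusp, and the second one for cones which expand. A similar coexistence of thin and thick parts, measured by Assouad dimensions, is known for Hardy inequalities; see Lehrb\"ack \cite{L}.

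\begin{proposition}\label{p:nec}
If $0<s<\beta(X)$ and $b\ge3+2\delta$, then \eqref{eq:cone} holds for some $C_0$.
\end{proposition}

\begin{proof}
We let a section grow by taking successive neighborhoods. At each step we discard what is too deep or too close to $z$, and hyperbolicity keeps the rest inside the cone.

Fix $R\ge1$ so large that $\lambda:=\Lambda(R)\ge D^\delta e^{s(R+\delta)}$, and put $\rho=R+3\delta+3$. Given $z,t,L$, let $\Sigma=\Sigma_3(z,t)$ and
\[
B_j=\{x:d(x,z)<\rho+j\delta\},\qquad H=\{x:|x|>|z|+L\}.
\]
Define compact, possibly empty, sets by
\[
G_0=N_1(\Sigma),\qquad F_j=G_j\setminus(B_j\cup H),\qquad G_{j+1}=N_R(F_j),
\]
and let $H_j=(G_j\setminus B_j)\cap H$. Then $m(G_j)\le m(G_j\cap B_j)+m(H_j)+\lambda^{-1}m(G_{j+1})$. All the $G_j$ lie in $B(o,|z|+L+R)$, and $\lambda>1$. So iteration gives
\begin{equation}\label{eq:sum}
V_3(z,t)\le\sum_{j\ge0}\lambda^{-j}m(G_j\cap B_j)+\sum_{j\ge0}\lambda^{-j}m(H_j).
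\end{equation}

\emph{Claim: $H_j\subseteq N_R(\Sigma_b(z,L))$.} Let $x_j\in H_j$. There are $x_i\in F_i$, for $0\le i<j$, with $d(x_i,x_{i+1})\le R$, and there is $x\in\Sigma$ with $d(x,x_0)\le1$. Let $y=x_{j+1}$ be an ancestor of $x_j$ on $S(o,|z|+L)$, so that $d(x_j,y)\le R$. Since $x_i\notin B_i$,
\[
(x_i|x_{i+1})_z\ge d(z,x_i)-d(x_i,x_{i+1})\ge\rho-R+i\delta\qquad(0\le i\le j).
\]
Downward induction on $i$, with the $\delta$-inequality, gives $(x_i|y)_z\ge\rho-R+(i-1)\delta$. Also $(x|x_0)_z\ge\rho-R$, and therefore $(x|y)_z\ge\rho-R-2\delta=3+\delta$. Now
\[
3/2\ge(o|x)_z\ge\min\{(o|y)_z,\,3+\delta\}-\delta
\]
forces $(o|y)_z\le3/2+\delta\le b/2$. Thus $y\in\Sigma_b(z,L)$, which proves the claim.

We have $G_j\subseteq N_{1+jR}(\Sigma)$ and $d(z,\Sigma)\ge t$. Hence $G_j\cap B_j$ is empty unless $j(R+\delta)\ge t-1-\rho$, and $H_j$ is empty unless $jR\ge L-t-1$. By (D), the claim and Lemma \ref{l:D}(3),
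\[
\lambda^{-j}m(G_j\cap B_j)\le D^\rho e^{-sj(R+\delta)}v(z),\qquad
\lambda^{-j}m(H_j)\le D^{R+3}e^{-sjR}V_b(z,L).
\]
Summing the two geometric series in \eqref{eq:sum}, we obtain \eqref{eq:cone}.
\end{proof}

For the converse results we cut a compact set $A$ along spheres. For each integer $k\ge0$, let $A_k$ be the set of ancestors on $S(o,k)$ of the points $x\in A$ with $k\le|x|<k+1$. Then
\begin{equation}\label{eq:slices}
A_k\subseteq S(o,k)\cap N_1(A),\qquad A\cap\{x:k\le|x|<k+1\}\subseteq N_1(A_k).
\end{equation}

\begin{proposition}\label{p:suf}
If $m(X)=\infty$ and \eqref{eq:cone} holds for some $s>0$ and $b\ge0$, then $\beta(X)\ge s$.
\end{proposition}

\begin{proof}
Since $\sum_{t=0}^\infty V_3(o,t)\ge m(X)=\infty$, there is $t_0$ with $V_3(o,t_0)>2C_0e^{-st_0}v(o)$. Then \eqref{eq:cone} gives $V_b(o,L)\ge ce^{sL}$ for $L\ge t_0$. Consequently,
\begin{equation}\label{eq:root}
m(B(o,L))\ge ce^{sL}\qquad(L\ge1).
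\end{equation}

Fix $0<\sigma<s$ and $T\ge1$ with $C_0e^{-sT}\le e^{-\sigma T}$. We show that, for $R\ge2T+b+2$ and every non-empty subset $E$ of a sphere $S(o,\ell)$,
\begin{equation}\label{eq:sphere}
m(N_1(E))\le CRe^{-\sigma R}m(N_R(E)),
\end{equation}
with $C$ independent of $R$, $\ell$ and $E$.

Put $E_0=E$ and $L_j=R-(j+1)T-b-1$. As long as $\ell-jT\ge T$ and $L_j\ge T$, let $E_{j+1}$ be a maximal separated subset of the set of ancestors on $S(o,\ell-(j+1)T)$ of the points of $E_j$. Let $E_J$ be the last set defined. Then $JT\le R-1$ and $E_j\subseteq N_{jT}(E)$. Write $u_j=m(N_1(E_j))$.

For $j<J$, the sections $\Sigma_3(z,T)$ with $z\in E_{j+1}$ cover $E_j$. For these $z$, the sets $N_1(\Sigma_b(z,L_j))$ lie in $N_R(E)$, and $\sum_zv(z)=u_{j+1}$. Adding \eqref{eq:cone} over $z\in E_{j+1}$, with $t=T$ and $L=L_j$, and using Lemma \ref{l:overlap}, we get
\begin{equation}\label{eq:rec}
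u_j\le e^{-\sigma T}u_{j+1}+Ce^{-\sigma(R-jT)}m(N_R(E)).
\end{equation}
At the last step we have
\begin{equation}\label{eq:last}
u_J\le Ce^{-\sigma(R-JT)}m(N_R(E)).
\end{equation}
Indeed, if $L_J<T$, then $R-JT<2T+b+1$, and it is enough to note that $N_1(E_J)\subseteq N_R(E)$. Otherwise $L_J\ge T$ and $\ell<(J+1)T$. Then $u_J\le m(B(o,T+1))$ and $N_R(E)\supseteq B(o,R-(J+1)T)$, so \eqref{eq:last} follows from \eqref{eq:root}. Together, \eqref{eq:rec} and \eqref{eq:last} give $u_0\le C(J+1)e^{-\sigma R}m(N_R(E))$, and hence \eqref{eq:sphere}.

Finally, let $A$ be compact. A point lies in at most $2R+1$ of the sets $N_R(A_k)$. So \eqref{eq:slices} and \eqref{eq:sphere} give
\[
m(A)\le\sum_km(N_1(A_k))\le CR^2e^{-\sigma R}m(N_{R+1}(A)).
\]
Thus $\beta(X)\ge\sigma$ for every $\sigma<s$.
\end{proof}

Positivity already follows from a condition which involves no exponent:
\begin{equation}\label{eq:carleson}
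\sum_{t=0}^LV_3(z,t)\le C_0\big(v(z)+V_b(z,L)\big)\qquad(z\in X,\ L=1,2,\dots).
\end{equation}
It asks that the volume of each truncated cone be controlled by its vertex and its base.

\begin{proposition}\label{p:carleson}
If $m(X)=\infty$ and \eqref{eq:carleson} holds for some $b\ge0$, then $\beta(X)>0$.
\end{proposition}

\begin{proof}
Let $A$ be compact and $L\ge1$ an integer. For each integer $\ell\ge0$, let $Z_\ell$ be a maximal separated subset of the set of ancestors on $S(o,\ell)$ of the points of $A_\ell\cup\dots\cup A_{\ell+L}$. For $0\le t\le L$, the sections $\Sigma_3(z,t)$ with $z\in Z_\ell$ cover $A_{\ell+t}$. Hence
\[
\sum_{k=\ell}^{\ell+L}m(N_1(A_k))\le C_0\sum_{z\in Z_\ell}\big(v(z)+V_b(z,L)\big).
\]
For $z\in Z_\ell$, the sets $B(z,1)$ and $N_1(\Sigma_b(z,L))$ lie in $N_{2L+b+2}(A)$, and $|x|$ is within $1$ of $\ell$ on the first and of $\ell+L$ on the second. By Lemma \ref{l:overlap}, the overlap of all these sets, as both $\ell$ and $z$ vary, is bounded independently of $L$. When we add over $\ell$, each $k\ge L$ appears $L+1$ times on the left. Therefore
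\[
L\,m\big(A\setminus B(o,L)\big)\le C_1\,m(N_{2L+b+2}(A)),
\]
with $C_1$ independent of $A$ and $L$.

Fix $L\ge4C_1$, and then $R\ge2L+b+2$ with $m(B(o,R-L))\ge4m(B(o,L))$. If $A$ meets $B(o,L)$, then $N_R(A)\supseteq B(o,R-L)$. So both $A\cap B(o,L)$ and $A\setminus B(o,L)$ have measure at most $m(N_R(A))/4$, and $\Lambda(R)\ge2$.
\end{proof}

We can now give the characterization.

\begin{theorem}\label{t:cones}
Let $X$ be a locally regular manifold or graph; for instance, any complete manifold with Ricci curvature bounded below. Assume that $X$ satisfies the $\delta$-inequality and has infinite volume, and fix $o\in X$ and $b\ge3+2\delta$. The following are equivalent:
\begin{enumerate}
\item $h(X)>0$;
\item \eqref{eq:carleson} holds for some $C_0$;
\item \eqref{eq:cone} holds for some $C_0$ and some $s>0$.
\end{enumerate}
In this case, $\beta(X)$ is the supremum of the exponents $s$ for which \eqref{eq:cone} holds with some $C_0$.
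\end{theorem}

\begin{proof}
Propositions \ref{p:hb} and \ref{p:nec} show that (1) implies (3). Adding over $t$, (3) implies (2). Propositions \ref{p:carleson} and \ref{p:hb} show that (2) implies (1). The formula for $\beta(X)$ follows from Propositions \ref{p:nec} and \ref{p:suf}.
\end{proof}

No criterion of this kind covers all hyperbolic graphs.

\begin{example}\label{e:local}
Take disjoint sets $W_k$ with $2^k$ elements, $k\ge0$, and points $w_k\in W_k$. In the graph $\Gamma_1$, join every point of $W_k$ to every point of $W_{k+1}$. In $\Gamma_2$, join only $w_k$ to the points of $W_{k+1}$. In both graphs, the distance from a point of $W_k$ to a point of $W_l$ lies between $|k-l|$ and $|k-l|+2$. So both are hyperbolic, they have the same vertices, and their metrics differ by at most $2$. If $W_k$ is the last layer met by a finite set $A$, then $|A|<2^{k+1}$ and, in $\Gamma_1$, $\partial A\supseteq W_{k+1}$. Hence $h(\Gamma_1)\ge1$. In $\Gamma_2$, the boundary of $W_{k+1}\setminus\{w_{k+1}\}$ is $\{w_k\}$, and so $h(\Gamma_2)=0$.
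\end{example}

\section{Lower dimension of the boundary}

We refer to \cite{BS} for the basic properties of $\bX$. As there, $(\xi|\eta)_o$ is the infimum of $\liminf_i(x_i|y_i)_o$ over the sequences representing $\xi$ and $\eta$. For each $\xi\in\bX$ we fix a geodesic ray $\gamma_\xi$ from $o$ to $\xi$. The following estimate is standard, and does not depend on the choice of the rays.

\begin{lemma}\label{l:rays}
For $\xi,\eta\in\bX$ and $u,u'\ge0$,
\[
\big|d(\gamma_\xi(u),\gamma_\eta(u'))-u-u'+2\min\{u,u',(\xi|\eta)_o\}\big|\le4\delta.
\]
\end{lemma}

\begin{proof}
The product $(\gamma_\xi(u)|\gamma_\eta(u'))_o$ is non-decreasing in $u$ and $u'$, and its limit $q$ satisfies $(\xi|\eta)_o\le q\le(\xi|\eta)_o+2\delta$ by \cite[Lemma 2.2.2]{BS}. It is at most $\min\{u,u',q\}$ and, by two applications of the $\delta$-inequality, at least $\min\{u,u',q\}-2\delta$.
\end{proof}

Thus $o$ is a pole if and only if there is a constant $M$ such that
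\begin{equation}\label{eq:pole}
\text{for each $x\in X$ there is $\xi\in\bX$ with }\ d(x,\gamma_\xi(|x|))\le M.
\end{equation}
Let $U(\xi,\ell)=\{\eta\in\bX:(\xi|\eta)_o\ge\ell\}$. If $x$ and $\xi$ are as in \eqref{eq:pole}, Lemma \ref{l:rays} gives
\begin{equation}\label{eq:incone}
\gamma_\eta(|x|+t)\in\Sigma_{M+4\delta}(x,t)\qquad(\eta\in U(\xi,|x|),\ t\ge0).
\end{equation}

The \emph{lower Assouad dimension} $\dim_LZ$ of a non-empty compact metric space $Z$ is the supremum of the $s\ge0$ with the following property: for some $c>0$ and all $0<r'\le r\le1$, at least $c(r/r')^s$ balls of radius $r'$ are needed to cover any ball of radius $r$. It is positive if and only if $Z$ is uniformly perfect; see \cite{F,KLV}. Given a visual metric $d_a$ with parameter $a$, we set
\[
\ldim\bX=\log a\cdot\dim_L(\bX,d_a).
\]
Let $\nu(\xi,\ell,L)$ be the least number of sets $U(\eta,\ell+L)$ which cover $U(\xi,\ell)$. Each $U(\xi,\ell)$ lies between two balls with center $\xi$ and radii comparable to $a^{-\ell}$. Hence
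\[
\ldim\bX=\sup\Big\{s\ge0:\ \inf_{\xi\in\bX,\ \ell,L\ge0}e^{-sL}\nu(\xi,\ell,L)>0\Big\},
\]
and this number depends neither on $d_a$ nor on $o$.

\begin{definition}
We put $\dim_*X=\ldim\bX$ if $X$ has a pole, and $\dim_*X=0$ otherwise. The \emph{collapse rate} $\kappa(X)$ is the infimum of the $k\ge0$ for which there is $C$ with $v(y)\le Ce^{k\,d(x,y)}v(x)$ for all $x,y\in X$.
\end{definition}

By Lemma \ref{l:D}, $\kappa(X)\le\log D$. With bounded local geometry, $\kappa(X)=0$.

\begin{proposition}\label{p:upper}
If $\beta(X)>\kappa(X)$, then $o$ is a pole and $\ldim\bX\ge\beta(X)-\kappa(X)$.
\end{proposition}

\begin{proof}
Fix $\kappa(X)<k<s<\beta(X)$ and $b=3+2\delta$, so that \eqref{eq:cone} holds. If $z$ is an ancestor of $x$ with $d(z,x)=t_0$, then $V_3(z,t_0)\ge v(x)\ge ce^{-kt_0}v(z)$. Fix $t_0$ so large that $ce^{-kt_0}\ge2C_0e^{-st_0}$. For every such $z$, \eqref{eq:cone} gives
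\begin{equation}\label{eq:growth}
V_b(z,L)\ge ce^{sL}v(z)\qquad(L\ge t_0).
\end{equation}
In particular there are points $y_L\in\Sigma_b(z,L)$, and they satisfy $(z|y_L)_o\ge|z|-b/2$. By the $\delta$-inequality, any ancestor of $y_L$ on $S(o,|z|)$ is within $b+2\delta$ of $z$. Letting $L\to\infty$, the Arzel\`a--Ascoli theorem provides a ray from $o$ which passes within $t_0+b+2\delta$ of $x$. This applies to every $x$ with $|x|\ge t_0$, and such points exist because $\beta(X)>0$. So $o$ is a pole. Let $M$ be as in \eqref{eq:pole}.

Put $\ell_0=(b+M)/2+2\delta$. Given $\xi\in\bX$, $\ell\ge0$ and $L\ge t_0$, let $z=\gamma_\xi(\ell+\ell_0)$ and $u=|z|+L$. Note that \eqref{eq:growth} applies to $z$. For $y\in\Sigma_b(z,L)$, choose $\eta$ with $d(y,\gamma_\eta(u))\le M$. Then $d(z,\gamma_\eta(u))\le L+b+M$, and Lemma \ref{l:rays} shows that $\eta\in U(\xi,\ell)$. By the same lemma, $\eta\in U(\eta',u)$ implies $d(y,\gamma_{\eta'}(u))\le M+4\delta$. So $\Sigma_b(z,L)$ is the union of at most $\nu(\xi,\ell,\ell_0+L)$ sets of diameter at most $2M+8\delta$. The $1$-neighborhood of each of them has measure at most $Ce^{kL}v(z)$. Comparing with \eqref{eq:growth},
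\[
\nu(\xi,\ell,\ell_0+L)\ge ce^{(s-k)L}.
\]
Since $\nu\ge1$ always, we conclude that $\ldim\bX\ge s-k$.
\end{proof}

\begin{proposition}\label{p:lower}
If $o$ is a pole, then $\beta(X)\ge\ldim\bX-\kappa(X)$.
\end{proposition}

\begin{proof}
We may assume that there are $k,s$ with $\kappa(X)<k<s<\ldim\bX$. Let $b=M+4\delta$, let $x$ and $\xi$ be as in \eqref{eq:pole}, and let $u=|x|+L$ with $L\ge0$. Among the points $\gamma_\eta(u)$ with $\eta\in U(\xi,|x|)$, take a maximal separated family $\gamma_{\eta_1}(u),\dots,\gamma_{\eta_q}(u)$. By Lemma \ref{l:rays}, the sets $U(\eta_i,u-2-2\delta)$ cover $U(\xi,|x|)$. Hence $q\ge ce^{sL}$; for $L<2+2\delta$ this follows from $q\ge1$. By \eqref{eq:incone},
\[
V_b(x,L)\ge\sum_{i=1}^qv(\gamma_{\eta_i}(u))\ge ce^{(s-k)L}v(x)\qquad(x\in X,\ L\ge0).
\]
In particular, $m(X)=\infty$.

Now let $z\in X$ and $0\le t\le L$, and let $Z$ be a maximal separated subset of $\Sigma_3(z,t)$. For $x\in Z$ we have $\Sigma_b(x,L-t)\subseteq\Sigma_{b+3}(z,L)$. By Lemmas \ref{l:D}(3) and \ref{l:overlap},
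\[
V_3(z,t)\le D^4\sum_{x\in Z}v(x)\le Ce^{-(s-k)(L-t)}\sum_{x\in Z}V_b(x,L-t)\le Ce^{-(s-k)(L-t)}V_{b+3}(z,L).
\]
Proposition \ref{p:suf} gives $\beta(X)\ge s-k$.
\end{proof}

\begin{theorem}\label{t:dim}
Every locally regular hyperbolic manifold or graph $X$ satisfies
\[
|\beta(X)-\dim_*X|\le\kappa(X).
\]
In particular, if $\kappa(X)=0$, then $\beta(X)=\dim_*X$, and $h(X)>0$ if and only if $X$ has a pole and $\bX$ is uniformly perfect.
\end{theorem}

\begin{proof}
Take as $o$ a pole, if there is one. Proposition \ref{p:upper} gives $\beta(X)\le\dim_*X+\kappa(X)$. Proposition \ref{p:lower} gives $\beta(X)\ge\dim_*X-\kappa(X)$, which is trivial if there is no pole. The last assertion follows from Proposition \ref{p:hb}.
\end{proof}

Combining this with the bounds in Proposition \ref{p:hb}, we obtain the following.

\begin{corollary}\label{c:bounds}
Let $X$ be hyperbolic and locally regular with $\kappa(X)=0$; for instance, let it be hyperbolic with bounded local geometry. If $X$ is a graph, then $h(X)\le e^{\dim_*X}-1$. If $X$ is a manifold, then $h(X)\le\dim_*X$ and $\lambda_1(X)\le\frac14(\dim_*X)^2$.
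\end{corollary}

Equality holds for regular trees and for the real hyperbolic spaces. The next examples show that both inequalities in Theorem \ref{t:dim} are sharp.

\begin{example}
Let $r$ be the distance to a point of $\HH^2$, and let $X$ be $\HH^2\times S^1$ with the metric $ds_{\HH^2}^2+(\cosh r)^{-2k}d\theta^2$, where $0\le k\le1$. The curvature is bounded, and the projection to $\HH^2$ changes distances by a bounded amount. So $X$ is hyperbolic, has a pole, and $\dim_*X=1$. Since $v$ is comparable to $e^{-kr}$, we have $\kappa(X)=k$. Balls grow with exponent $1-k$, so $\beta(X)\le1-k$, and Theorem \ref{t:dim} gives $\beta(X)=\dim_*X-\kappa(X)$. For $k=1$ we get $h(X)=0$, although $\bX$ is a round circle. With the factor $(1+r^2)^{-2}$ in place of $(\cosh r)^{-2k}$, we get a manifold with $\kappa(X)=0$ and without bounded local geometry.
\end{example}

\begin{example}
Let $X$ be $\RR\times S^1$ with the metric $dr^2+e^{2r}d\theta^2$, of curvature $-1$. It is quasi-isometric to $\HH^2$ with a ray attached. So it is hyperbolic, $\bX$ has an isolated point, and $\dim_*X=0$. Since $v$ is comparable to $\min\{1,e^r\}$, we have $\kappa(X)=1$. As $\Delta r=1$, the divergence theorem gives $h(X)\ge1$. Hence $\beta(X)=\dim_*X+\kappa(X)$, and $h(X)>0$ although $\bX$ is not uniformly perfect.
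\end{example}

By rescaling these metrics, we see that each implication in the last assertion of Theorem \ref{t:dim} can fail for any prescribed value $\kappa(X)>0$.

\section{Bounded local geometry}

The dimension ignores any bounded range of scales, while $h(X)$ does not. The size of $h(X)$ is governed by the largest empty annulus in the boundary.

\begin{definition}
A \emph{gap} at $\xi\in\bX$ is an open interval $I\subseteq(0,\infty)$ such that $(\xi|\eta)_o\notin I$ for every $\eta\in\bX$. We denote by $\omega(X)\in[0,\infty]$ the supremum of the lengths of the gaps at all points of $\bX$.
\end{definition}

The boundary is uniformly perfect if and only if $\omega(X)<\infty$. In that case, let $S$ be the best constant of uniform perfectness for a visual metric with parameter $a$ and a given $\varepsilon_0$. Then $|\omega(X)-\log_aS|$ is bounded in terms of $a$, $\varepsilon_0$ and the comparison constants of the metric.

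\begin{theorem}\label{t:two}
Let $X$ be a hyperbolic manifold or graph with bounded local geometry, and let $o$ be a pole, with $M$ as in \eqref{eq:pole}. Then
\[
\frac{C^{-1}}{1+\omega(X)}\le h(X)\le\frac C{1+\omega(X)},
\]
where $C$ depends only on $\delta$, $M$ and the bounds on the local geometry (including the dimension).
\end{theorem}

\begin{proof}
Write $\omega=\omega(X)$ and $b=M+4\delta$, and recall that $v$ lies between two positive constants. All constants below depend only on the data in the statement.

For the lower bound we may assume that $\omega<\infty$. Let $q$ be a positive integer, to be chosen later, and put $K=\lceil\omega+4\delta+5\rceil$ and $L=qK$. Given $y\in Y$, take $\xi$ with $d(y,\gamma_\xi(|y|))\le M$. By the definition of $\omega$, there are $\eta_0,\dots,\eta_{q-1}\in\bX$ with
\[
|y|+iK<(\xi|\eta_i)_o<|y|+iK+\omega+1.
\]
By \eqref{eq:incone}, the point $x_{i,t}=\gamma_{\eta_i}(|y|+t)$ belongs to $\Sigma_b(y,t)$. By Lemma \ref{l:rays}, the distances from $\gamma_\xi(|y|+L)$ to $x_{i,L}$ and to $x_{j,L}$ differ by at least $2(K-\omega-1)-8\delta\ge8$ if $i\ne j$. So the $q$ points $x_{i,L}$ lie in different cells, all contained in $N_6(\Sigma_b(y,L))$.

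Let $f$ be a test function. Apply \eqref{eq:local} to the cells of consecutive points of the sequence $y,x_{i,0},x_{i,1},\dots,x_{i,L}$, and average over $i$. We obtain
\[
f_y\le\frac Cq\int_{N_6(\Sigma_b(y,L))}f\,dm+C\sum_{t=0}^L\int_{N_r(\Sigma_b(y,t))}|\nabla f|\,dm,
\]
with $C$ and $r$ independent of $q$ and $\omega$. Adding over $y\in Y$ and using Lemma \ref{l:overlap} for each $t$,
\[
\int f\,dm\le C\sum_{y\in Y}f_y\le\frac{C_1}q\int f\,dm+C(L+1)\int|\nabla f|\,dm.
\]
Choose $q=\lceil2C_1\rceil$. Then $L\le C(1+\omega)$, and \eqref{eq:test} gives the lower bound.

For the upper bound, note first that $h(X)\le D$ by Proposition \ref{p:hb}. So it suffices to prove that $h(X)(\ell'-\ell)\le C$ for each bounded gap $(\ell,\ell')$, at a point $\xi$, such that $\ell_1:=\ell+b+3<\ell'$. Let
\[
A=\{x\in X:\ \ell_1\le|x|\le\ell',\ d(x,\gamma_\xi(|x|))\le b\}.
\]
If $x\in N_1(A)$, then $d(x,\gamma_\xi(|x|))\le b+2$. Choose $\eta$ with $d(x,\gamma_\eta(|x|))\le M$. Lemma \ref{l:rays} gives $(\xi|\eta)_o\ge|x|-b-1>\ell$, and hence $(\xi|\eta)_o\ge\ell'$. If moreover $\ell_1\le|x|\le\ell'$, the same lemma gives $d(x,\gamma_\xi(|x|))\le M+4\delta$, that is, $x\in A$. Therefore
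\[
N_1(A)\setminus A\subseteq B(\gamma_\xi(\ell_1),b+3)\cup B(\gamma_\xi(\ell'),b+3),
\]
and this set has measure at most $C$. Since $N_1(A)$ contains the unit balls centered on $\gamma_\xi([\ell_1,\ell'])$, it follows that $m(A)\ge c(\ell'-\ell)-C$. Finally, $h(X)m(A)\le m(N_1(A)\setminus A)$. On a graph this is seen by taking the vertices of $A$, and on a manifold by taking the test function $(1-d(\cdot,A))_+$. Using $h(X)\le D$ again, we conclude that $h(X)(\ell'-\ell)\le C$.
\end{proof}

The dependence on $M$ cannot be removed: attaching a long path to a regular tree leaves the boundary unchanged and makes $h$ arbitrarily small.

\section{Thickenings and isoperimetric inequalities}

We finish by showing that $\beta(X)$ is the best isoperimetric constant compatible with the large-scale geometry of $X$. Hyperbolicity is needed only in the last corollary.

A \emph{thickening} of $X$ is a locally regular space $X'$, of the same kind, with a continuous surjection $\Theta:X'\to X$ such that
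\[
|d'(x,y)-d(\Theta x,\Theta y)|\le C,\qquad C^{-1}m(E)\le m'(\Theta^{-1}E)\le Cm(E)
\]
for all $x,y\in X'$ and all Borel sets $E\subseteq X$. For graphs, $\Theta$ is a map between the vertex sets, and in this section we use only counting measures. The inclusions $N_{R+C}(A')\supseteq\Theta^{-1}N_R(\Theta A')$ and $N_R(\Theta^{-1}A)\subseteq\Theta^{-1}N_{R+C}(A)$ show that $\beta(X')=\beta(X)$. If $X$ is hyperbolic, so is $X'$, and both have the same boundary and the same visual metrics.

We shall use three standard facts about the heat kernel $p_\tau$ of a complete manifold with $\mathrm{Ric}\ge-K$, $K\ge0$ (see \cite{BGL,LY}). The first one is $e^{\tau\Delta}1=1$. The second one is the Bakry--\'Emery estimate $|\nabla e^{\tau\Delta}f|\le e^{K\tau}e^{\tau\Delta}|\nabla f|$ for $f\in C_c^\infty(X)$. The third one is the Li--Yau Harnack inequality, in the form $p_\tau(x,y)\le C(\tau)\,p_{2\tau}(x,y')$ for $d(y,y')\le6$.

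\begin{theorem}\label{t:sharp}
Let $X'$ range over the thickenings of $X$.
\begin{enumerate}
\item If $X$ is a uniform graph, then $\sup_{X'}\log(1+h(X'))=\beta(X)$.
\item If $X$ is a complete manifold with Ricci curvature bounded below, then
\[
\sup_{X'}h(X')=\sup_{X'}2\sqrt{\lambda_1(X')}=\beta(X),
\]
and it suffices to take $X'$ bilipschitz diffeomorphic to $X\times S^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{p:hb}, the suprema are at most $\beta(X)$. So we may assume that $\beta(X)>0$. Fix $0<s<\beta(X)$.

(1) Choose an integer $R\ge1$ with $\Lambda(R)\ge e^{sR}$, and let $\pi$ be given by Lemma \ref{l:hall} for the vertex set, with $w=1$ and $\lambda=e^{sR}$. For vertices $x,y$ with $d(x,y)\le R$, choose vertices $\gamma_{xy}(0)=x,\dots,\gamma_{xy}(R)=y$, each one equal or adjacent to the next. Define
\[
\phi_k(u)=\sum_{x,y:\ \gamma_{xy}(k)=u}\pi(x,y),\qquad\phi=\sum_{k=0}^{R-1}e^{sk}\phi_k.
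\]
Then $\phi_0=1$, $e^{sR}\phi_R\le\phi_0$ and $1\le\phi\le C$. Regarding these functions as measures, we have $\phi_k(A)\le\phi_{k+1}(N_1(A))$ for every finite set of vertices $A$. Hence $e^s\phi(A)\le\phi(N_1(A))$.

Given an integer $q\ge1$, replace each vertex $u$ by a complete graph on $\lceil q\phi(u)\rceil$ vertices, and put all possible edges between the graphs that replace adjacent vertices. The result is a uniform graph $X'$ which is a thickening of $X$. If $A'$ is a finite set of vertices of $X'$ and $A=\Theta A'$, then
\[
|A'|+|\partial A'|=|\Theta^{-1}N_1(A)|\ge qe^s\phi(A)\ge\frac q{q+1}\,e^s|A'|.
\]
Let $q\to\infty$ and $s\to\beta(X)$.

(2) Choose $R$ such that $\Lambda(R)\ge2e^{sT}$, where $T=R+12$. Consider the measure
\[
\Pi=\sum_{y,y'\in Y}\pi_R(y,y')\,\frac{m|_{Q_y}}{m(Q_y)}\otimes\frac{m|_{Q_{y'}}}{m(Q_{y'})}
\]
on $X\times X$. Its first marginal is $m$, and its second marginal is at most $\frac12e^{-sT}m$. Since cut loci are null sets, $\Pi$-almost every pair $(x,x')$ is joined by a unique minimizing geodesic $\gamma=\gamma_{xx'}:[0,T]\to X$, whose constant speed is at most $1$. Define a measure on $X$ by
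\[
\Phi(E)=\int\!\!\int_0^Te^{st}\,\mathbf 1_E(\gamma_{xx'}(t))\,dt\,d\Pi(x,x').
\]
Let $u\ge0$ be smooth and $m$-integrable. Integrating the derivative of $e^{st}u(\gamma(t))$, we get
\[
u(x)+s\int_0^Te^{st}u(\gamma(t))\,dt\le e^{sT}u(x')+\int_0^Te^{st}|\nabla u|(\gamma(t))\,dt.
\]
Integration with respect to $\Pi$ gives $\frac12\int u\,dm+s\int u\,d\Phi\le\int|\nabla u|\,d\Phi$. So the measure $\Psi=\Phi+m/(2s)$ satisfies
\begin{equation}\label{eq:Psi}
s\int u\,d\Psi\le\int|\nabla u|\,d\Psi.
\end{equation}

We now smooth $\Psi$. For $\tau>0$, let $\phi_\tau(x)=\int p_\tau(x,\cdot)\,d\Psi\ge1/(2s)$. Since $\Phi(Q_y)\le Te^{sT}m(B(y,T+3))$, we have $\Psi(Q_y)\le Cm(Q_y)$. The Harnack inequality, applied on each cell, gives $\phi_\tau(x)\le C(\tau)\int p_{2\tau}(x,\cdot)\,dm=C(\tau)$. Moreover, $\phi_\tau=e^{\tau\Delta/2}\phi_{\tau/2}$ is smooth. For $0\le f\in C_c^\infty(X)$, take $u=e^{\tau\Delta}f$ in \eqref{eq:Psi}. The Bakry--\'Emery estimate and the symmetry of $p_\tau$ yield
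\begin{equation}\label{eq:phi}
s\int f\phi_\tau\,dm\le e^{K\tau}\int|\nabla f|\,\phi_\tau\,dm.
\end{equation}

Let $X'$ be $X\times S^1$ with the metric $ds_X^2+\phi_\tau^2\,d\theta^2$, whose volume is $\phi_\tau\,dm\,d\theta$. It is bilipschitz diffeomorphic to the product, and the projection makes it a thickening of $X$. Given a smooth test function $F$ on $X'$, apply \eqref{eq:phi} to each $F(\cdot,\theta)$ and integrate in $\theta$. This gives $h(X')\ge se^{-K\tau}$. Let $\tau\to0$ and $s\to\beta(X)$, and use Cheeger's inequality for $\lambda_1(X')$.
\end{proof}

The thickenings constructed in this proof have bounded local geometry if $X$ does. Thus Theorems \ref{t:dim} and \ref{t:sharp} show that Corollary \ref{c:bounds} cannot be improved for any of the boundaries below.

\begin{corollary}
Let $X$ be hyperbolic, with bounded local geometry and a pole, and let $X'$ range over its thickenings with bounded local geometry. If $X$ is a graph, then
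\[
\ldim\bX=\sup_{X'}\log(1+h(X')).
\]
If $X$ is a manifold with Ricci curvature bounded below, then
\[
\ldim\bX=\sup_{X'}h(X')=\sup_{X'}2\sqrt{\lambda_1(X')}.
\]
\end{corollary}

\end{document}
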